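\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Boundary null-controllability of two coupled parabolic equations]{Boundary null-controllability of two coupled parabolic equations: an elementary proof of the minimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider two heat equations on $(0,\pi)$, with diffusion coefficients $1$ and $\nu$, coupled in cascade by a function $q\in L^\infty(0,\pi)$ and driven by one boundary control. E.~H.~Samb determined the minimal null-control time of this system. His proof uses the block moment method and treats several cases according to $\nu$. We give a short proof that covers all $\nu>0$ at once and uses only the well-posedness of the system. The control is a convolution with a Tychonoff solution of the second equation. It returns that component to rest automatically and leaves a moment problem for the exponents $k^2$ alone, so no condensation has to be estimated. The negative results follow from one explicit test function.
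\end{abstract}

\maketitle

\section{Introduction and main results}

Given $T>0$, $\nu>0$ and a real function $q\in L^\infty(0,\pi)$, we study the control system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_t y_1=\partial_{xx}y_1-q\,y_2,\qquad \partial_t y_2=\nu\,\partial_{xx}y_2 &&\text{in } Q_T:=(0,\pi)\times(0,T),\\
&y_1(0,\cdot)=0,\quad y_2(0,\cdot)=u,\quad y(\pi,\cdot)=0 &&\text{on }(0,T),\\
&y(\cdot,0)=y_0 &&\text{in }(0,\pi).
\end{aligned}
\right.
\end{equation}
Write $H^{-1}=H^{-1}(0,\pi;\R^2)$, and let $\langle\cdot,\cdot\rangle$ be the duality between $H^{-1}$ and $H^1_0$, scalar or vector valued. For $y_0\in H^{-1}$ and $u\in L^2(0,T)$ there is a unique solution by transposition,
\[
y\in L^2(Q_T;\R^2)\cap C^0([0,T];H^{-1}).
\]
This is the standard theory of the heat equation, applied first to $y_2$ and then to $y_1$; see \cite{FGT,TW}. The system is called
\begin{enumerate}
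\item \emph{approximately controllable at time $T$} if, for each $y_0\in H^{-1}$, the states $y(\cdot,T)$ obtained as $u$ ranges over $L^2(0,T)$ are dense in $H^{-1}$;
\item \emph{null controllable at time $T$} if, for each $y_0\in H^{-1}$, one of these states is $0$.
\end{enumerate}

A single heat equation is null controllable from the boundary in any time, as Fattorini and Russell \cite{FR} showed by the moment method. For systems a positive minimal time can occur. Ammar Khodja, Benabdallah, Gonz\'alez-Burgos and de Teresa found two causes. When $q$ is constant and $\nu\ne1$, the eigenvalues $k^2$ and $\nu j^2$ may be extremely close \cite{AK14}. When $\nu=1$, the Fourier coefficients $\int_0^\pi q(x)\sin^2(kx)\,dx$ may be extremely small \cite{AK16}.

Samb \cite{Samb} solved the general case, in which the eigenfunctions need not form a Riesz basis. For irrational $\sqrt\nu$ he follows the block moment method of Benabdallah, Boyer and Morancey \cite{BBM}. The eigenvalues are grouped, an interpolation problem is solved in a Hardy space by means of Blaschke products, and the solution is transferred to a finite time interval. The cases $\nu>1$ and $\nu<1$ need different groupings. For rational $\sqrt\nu$ he uses Jordan chains and a biorthogonal family. For constant $q$, Colle, Loh\'eac and Takahashi \cite{CLT} later recovered the positive controllability result by the flatness method. Their work is the closest in spirit to ours.

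Our proof does not treat the two families of eigenvalues together. We first bring $y_2$ to rest. We then use only controls for which $y_2$ starts and ends at rest, namely time convolutions of one fixed trajectory $K$ with a free function $v$. Such a control changes the $k$-th Fourier coefficient of $y_1$ by an explicit multiple of $\int e^{k^2t}v(t)\,dt$ (Proposition~\ref{prop:loop}). It remains to prescribe these moments, and a trajectory of the same kind does that too.

This reduction is the contribution of the paper. The scalar tools are known, and we include their proofs. The series defining $K$ is Tychonoff's \cite{Ty}. Solutions of the heat equation with compact support in time were used for control by Jones \cite{Jo}, and such series underlie the flatness method \cite{MRR}. Integrating such a kernel against exponentials, and using the positivity of its Cauchy datum, is the transmutation idea of Ervedoza and Zuazua \cite{EZ}. Lemma~\ref{lem:mom} is a form of the classical result of \cite{FR}. Our negative result tests the system against an approximate eigenfunction, in the spirit of \cite{AK19}.

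Section~\ref{sec:all} settles the controllability of \eqref{sys} for every $\nu>0$. Section~\ref{sec:irr} translates the answer into the spectral terms used in \cite{Samb}. The Appendix recalls the construction of a cut-off function.

\medskip
We now state the results. Put $\varphi_k(x)=\sqrt{2/\pi}\,\sin(kx)$ and $\|f\|_{H^1_0}=\|f'\|_{L^2}$. The adjoint operator of \eqref{sys} is
\[
L^*(\phi_1,\phi_2)=(-\phi_1'',\,-\nu\phi_2''+q\phi_1),\qquad \mathcal D(L^*)=(H^2\cap H^1_0)(0,\pi;\R^2).
\]
When $\sqrt\nu\notin\Q$, let $\psi_k$ be the unique solution of $\nu\psi_k''+k^2\psi_k=q\varphi_k$, $\psi_k(0)=\psi_k(\pi)=0$, and set
\[
\Phi^*_{1,k}=(\varphi_k,\psi_k),\qquad \Phi^*_{2,k}=(0,\varphi_k),\qquad
\psi_{1,k}=\frac{\Phi^*_{1,k}}{\nu\psi_k'(0)},\qquad \psi_{2,k}=\frac{\Phi^*_{2,k}}{\nu\varphi_k'(0)},
\]
where $\psi_{1,k}$ is defined if $\psi_k'(0)\neq0$. The denominators are the quantities written $B^*D\partial_x\Phi^*_{i,k}(0)$ in \cite{Samb}. Let $i_k$ and $j_k$ be the integers closest to $\sqrt\nu\,k$ and to $k/\sqrt\nu$. The main theorem of \cite{Samb} is the following.

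\begin{theorem}[Samb]\label{thm:irr}
Let $\sqrt\nu\notin\Q$.
\begin{enumerate}
\item One has $\sigma(L^*)=\{k^2\}_{k\ge1}\cup\{\nu k^2\}_{k\ge1}$, and the eigenfunctions $\Phi^*_{1,k},\Phi^*_{2,k}$, $k\ge1$, form a complete family in $L^2(0,\pi;\R^2)$.
\item For any $T>0$, system \eqref{sys} is approximately controllable at time $T$ if and only if $\nu\psi_k'(0)\ne0$ for all $k\geq1$.
\item Assume this condition, and put $T_1=\limsup_{k\to\infty}k^{-2}\log\|\psi_{1,k}\|_{H^1_0}$.
\begin{enumerate}
\item If $\nu>1$, let $\widetilde T_0=\max\{T_1,\widetilde T_2\}$, where
\[
\widetilde T_2=\limsup_{k\to\infty}\frac1{\nu k^2}\log\frac{\|\psi_{1,i_k}-\psi_{2,k}\|_{H^1_0}}{|i_k^2-\nu k^2|}.
\]
Then $\widetilde T_0\in[0,\infty]$. Null controllability holds for $T>\widetilde T_0$ and fails for $T<\widetilde T_0$.
\item If $\nu<1$, let $\widehat T_0=\max\{T_1,\widehat T_2\}$, where
\[
\widehat T_2=\limsup_{k\to\infty}\frac1{k^2}\log\frac{\|\psi_{1,k}-\psi_{2,j_k}\|_{H^1_0}}{|k^2-\nu j_k^2|}.
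\]
Then $\widehat T_0\in[0,\infty]$. Null controllability holds for $T>\widehat T_0$ and fails for $T<\widehat T_0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We deduce it from a statement with no condition on $\nu$. Define
\begin{equation}\label{Ik}
\omega_k=\frac{k}{\sqrt\nu},\qquad I_k=\int_0^\pi q(x)\varphi_k(x)\sin\big(\omega_k(\pi-x)\big)\,dx .
\end{equation}

\begin{theorem}\label{thm:all}
Let $\nu>0$ and $T>0$.
\begin{enumerate}
\item System \eqref{sys} is approximately controllable at time $T$ if and only if $I_k\ne0$ for all $k\ge1$.
\item Assume this condition, and put
\[
T_0=\limsup_{k\to\infty}\frac{-\log|I_k|}{k^2}.
\]
If $T>T_0$, system \eqref{sys} is null controllable at time $T$. If $T<T_0$, no control steers $y_0(x)=(\pi-x,0)$ to zero at time $T$.
\end{enumerate}
\end{theorem}

\begin{remark}
The sequence $(I_k)$ is bounded, so $T_0\in[0,\infty]$. For $\sqrt\nu\in\Q$, Theorem~\ref{thm:all} gives the second main theorem of \cite{Samb}, whose coefficients are $\sqrt{\pi/2}\,I_k$. For $\nu=1$ it gives the boundary result of \cite{AK16}.
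\end{remark}

We use the equation through the following identity, which is the weak formulation of \eqref{sys} tested with $e^{\lambda t}\Phi(x)$. For $\lambda\in\R$ and $\Phi=(\phi_1,\phi_2)\in\mathcal D(L^*)$,
\begin{equation}\label{weak}
e^{\lambda T}\langle y(\cdot,T),\Phi\rangle-\langle y_0,\Phi\rangle
=\nu\phi_2'(0)\int_0^Te^{\lambda t}u\,dt+\iint_{Q_T}e^{\lambda t}\,y\cdot(\lambda-L^*)\Phi\,dx\,dt .
\end{equation}
Constants $C$ may change from line to line, but never depend on the indices $k$ and $j$.

\section{Approximate and null controllability with an arbitrary diffusion coefficient}\label{sec:all}

\subsection{Some preliminary results}

Write $y_0=(a,b)$. Applying \eqref{weak} with $\Phi=(\varphi_k,0)$, $\lambda=k^2$, and then with $\Phi=(0,\varphi_k)$, $\lambda=\nu k^2$, gives
\begin{align}
e^{k^2T}\langle y_1(\cdot,T),\varphi_k\rangle&=\langle a,\varphi_k\rangle-\int_0^\pi q\varphi_k\Big(\int_0^Te^{k^2t}y_2\,dt\Big)dx,\label{mode1}\\
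e^{\nu k^2T}\langle y_2(\cdot,T),\varphi_k\rangle&=\langle b,\varphi_k\rangle+\nu\varphi_k'(0)\int_0^Te^{\nu k^2t}u\,dt.\label{mode2}
\end{align}
Since $a,b\in H^{-1}(0,\pi)$, both $\langle a,\varphi_k\rangle$ and $\langle b,\varphi_k\rangle$ are $O(k)$.

\begin{lemma}\label{lem:K}
Let $d,\delta>0$. There is $K\in C^\infty([0,\pi]\times\R)$, vanishing for $t\notin(0,\delta)$, such that $\partial_tK=d\,\partial_{xx}K$, $K(\pi,\cdot)=0$ and, for every $\omega>0$,
\begin{equation}\label{transf}
\int_\R e^{d\omega^2t}K(x,t)\,dt=\gamma(\omega)\sin\big(\omega(\pi-x)\big)\quad\text{with}\quad\gamma(\omega)\ge\frac1\omega .
\end{equation}
\end{lemma}

\begin{proof}
Take a smooth $g\ge0$ supported in $[0,\delta]$, with $\int g=1$ and $|g^{(n)}|\le M\,8^n(n!)^{3/2}$ for all $n\ge0$ and some $M$ (see Appendix~\ref{app}). Set
\[
K(x,t)=\sum_{n\ge0}\frac{(\pi-x)^{2n+1}}{d^n\,(2n+1)!}\,g^{(n)}(t).
\]
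Because $(2n+1)!\ge(n!)^2$, any fixed derivative of the $n$-th term is bounded by $R^{n+1}(n!)^{-1/2}$ for some $R$. So we may differentiate and integrate term by term. The equation, the boundary condition and the support property follow. Integration by parts gives
\[
\int e^{d\omega^2t}g^{(n)}\,dt=(-d\omega^2)^n\int e^{d\omega^2t}g\,dt .
\]
Summing the sine series, we obtain \eqref{transf} with $\gamma(\omega)=\omega^{-1}\int e^{d\omega^2t}g\,dt\ge\omega^{-1}$.
\end{proof}

\begin{lemma}\label{lem:mom}
Let $d,\tau,\delta>0$, and let $(c_k)_{k\ge1}$ be real numbers with $\sum_k k|c_k|e^{-dk^2\tau}<\infty$. There is a smooth function $v$, supported in $[\tau,\tau+\delta]$, such that
\[
\int_\R e^{dk^2t}v(t)\,dt=c_k\qquad\text{for all }k\ge1 .
\]
\end{lemma}

\begin{proof}
With $K$ and $\gamma$ from Lemma~\ref{lem:K}, put
\[
h(x)=\frac2\pi\sum_{k\ge1}\frac{c_ke^{-dk^2\tau}}{\gamma(k)}\sin\big(k(\pi-x)\big),\qquad v(t)=\int_0^\pi K(x,t-\tau)h(x)\,dx .
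\]
The series converges uniformly, since $\gamma(k)\ge1/k$. By \eqref{transf} and the orthogonality of the sines,
\[
\int_\R e^{dk^2t}v\,dt=e^{dk^2\tau}\gamma(k)\int_0^\pi h(x)\sin\big(k(\pi-x)\big)\,dx=c_k.\qedhere
\]
\end{proof}

The next statement is the key step. It lets us act on $y_1$ while leaving the final value of $y_2$ equal to zero.

\begin{proposition}\label{prop:loop}
Let $0<\delta<T$. There are numbers $\gamma_k\ge\sqrt\nu/k$ with the following property. For each smooth $v$ supported in $[0,T-\delta]$ there is a control $u$ such that the solution starting from any $y_0=(a,0)$ satisfies $y_2(\cdot,T)=0$ and
\begin{equation}\label{key}
e^{k^2T}\langle y_1(\cdot,T),\varphi_k\rangle=\langle a,\varphi_k\rangle-\gamma_kI_k\int_\R e^{k^2t}v(t)\,dt\qquad\text{for all }k\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
Take $K$ and $\gamma$ from Lemma~\ref{lem:K} with $d=\nu$, and set
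\[
\gamma_k=\gamma(\omega_k),\qquad z(x,t)=\int_\R K(x,t-s)v(s)\,ds,\qquad u(t)=z(0,t).
\]
The function $z$ is smooth and solves $\partial_tz=\nu\partial_{xx}z$. It vanishes at $x=\pi$, at $t=0$ and at $t=T$. By uniqueness $y_2=z$, and so $y_2(\cdot,T)=0$. Since $\nu\omega_k^2=k^2$, formula \eqref{transf} gives
\[
\int_0^Te^{k^2t}y_2(x,t)\,dt=\gamma_k\sin\big(\omega_k(\pi-x)\big)\int_\R e^{k^2s}v(s)\,ds .
\]
Inserting this in \eqref{mode1} proves \eqref{key}.
\end{proof}

Both negative results will come from one inequality. Let
\begin{equation}\label{chi}
\chi_k(x)=\frac1{\nu\omega_k}\int_0^x\sin\big(\omega_k(x-s)\big)q(s)\varphi_k(s)\,ds .
\end{equation}
Then $\nu\chi_k''+k^2\chi_k=q\varphi_k$, $\chi_k(0)=\chi_k'(0)=0$ and $\chi_k(\pi)=I_k/(\nu\omega_k)$.

\begin{proposition}\label{prop:test}
Let $\Theta_k=\big(\varphi_k,\ \chi_k-\chi_k(\pi)\,x^2/\pi^2\big)$. Every solution of \eqref{sys} satisfies
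\begin{equation}\label{test}
\big|e^{k^2T}\langle y(\cdot,T),\Theta_k\rangle-\langle y_0,\Theta_k\rangle\big|\le C\,|I_k|\,e^{k^2T}\,\|y_2\|_{L^2(Q_T)}\qquad\text{for all }k\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
We have $\Theta_k\in\mathcal D(L^*)$, and its second component has zero derivative at $x=0$. So the control term disappears from \eqref{weak} when $\Phi=\Theta_k$. Moreover
\[
(k^2-L^*)\Theta_k=\Big(0,\ -\chi_k(\pi)\,\frac{2\nu+k^2x^2}{\pi^2}\Big)
\]
has $L^2$ norm at most $Ck|I_k|$. Take $\lambda=k^2$ in \eqref{weak}, and use the Cauchy--Schwarz inequality with $\|e^{k^2t}\|_{L^2(0,T)}\le e^{k^2T}/k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

\subsubsection{Approximate controllability}
Let $\mathcal R$ be the linear space of states reached at time $T$ from $y_0=0$. By linearity, approximate controllability means that $\mathcal R$ is dense in $H^{-1}$.

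If $I_k=0$ for some $k$, then \eqref{test} shows that $\Theta_k\ne0$ annihilates $\mathcal R$. So $\mathcal R$ is not dense.

Suppose that no $I_k$ vanishes, and let $(\phi_1,\phi_2)\in H^1_0(0,\pi;\R^2)$ annihilate $\mathcal R$. Lemma~\ref{lem:mom} lets us prescribe one moment equal to $1$ and all the others equal to $0$, with a function supported in $[T/4,T/2]$. For $d=1$, Proposition~\ref{prop:loop} with $\delta=T/2$ then shows that $(\varphi_k,0)\in\mathcal R$ for every $k$. Hence $\phi_1=0$. For $d=\nu$, we use the function itself as the control, and \eqref{mode2} shows that every $\varphi_k$ is the second component of a state in $\mathcal R$. Hence $\phi_2=0$, and $\mathcal R$ is dense.

\subsubsection{Positive null controllability result}
Let $T>T_0$ and $y_0=(a,b)\in H^{-1}$.

We first reduce to $b=0$. Fix $0<\varepsilon<T-T_0$. The sequence $-\langle b,\varphi_k\rangle/(\nu\varphi_k'(0))$ is bounded. By Lemma~\ref{lem:mom} with $d=\nu$, it is the sequence of moments of a control supported in $[\varepsilon/2,\varepsilon]$. By \eqref{mode2} at time $\varepsilon$, this control gives $y_2(\cdot,\varepsilon)=0$. We restart from time $\varepsilon$, and the remaining time still exceeds $T_0$.

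So assume $b=0$. Choose $\tau\in(T_0,T)$, let $\delta=(T-\tau)/2$, take $\gamma_k$ from Proposition~\ref{prop:loop}, and put
\[
c_k=\frac{\langle a,\varphi_k\rangle}{\gamma_kI_k},\qquad\text{so that}\qquad |c_k|\le\frac{Ck^2}{|I_k|}.
\]
Since $\tau>T_0$, the series $\sum_k k|c_k|e^{-k^2\tau}$ converges. Lemma~\ref{lem:mom} with $d=1$ gives $v$, supported in $[\tau,T-\delta]$, with $\int e^{k^2t}v\,dt=c_k$ for all $k$. For the control of Proposition~\ref{prop:loop} we have $y_2(\cdot,T)=0$, and the right-hand side of \eqref{key} vanishes for every $k$. Thus $y(\cdot,T)=0$.

\subsubsection{The negative null controllability result}
Suppose that some control steers $y_0=(\pi-x,0)$ to zero at time $T$. Since $\langle y_0,\Theta_k\rangle=\sqrt{2\pi}/k$, inequality \eqref{test} gives
\[
\frac{\sqrt{2\pi}}k\le C\,|I_k|\,e^{k^2T}\,\|y_2\|_{L^2(Q_T)}\qquad\text{for all }k\ge1 .
\]
Take logarithms, divide by $k^2$ and let $k\to\infty$. This yields $T_0\le T$, and Theorem~\ref{thm:all} is proved. \qed

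\section{The minimal time with an irrational diffusion coefficient}\label{sec:irr}

In this section $\sqrt\nu\notin\Q$, so $\sin(\omega_k\pi)\ne0$ for all $k$. We only have to express the quantities of Theorem~\ref{thm:irr} in terms of $I_k$. Computations of this kind appear in \cite[Appendix~A]{Samb}; we give them in full.

\subsection{Some preliminary results}

Let $e_\omega(x)=\sin(\omega x)/(\nu\omega)$. The properties of $\chi_k$ listed after \eqref{chi} give
\begin{equation}\label{psik}
\psi_k=\chi_k-\frac{I_k}{\sin(\omega_k\pi)}\,e_{\omega_k},\qquad \nu\psi_k'(0)=-\frac{I_k}{\sin(\omega_k\pi)} .
\end{equation}
Therefore, when $I_k\ne0$,
\begin{equation}\label{norml}
\psi_{1,k}=(0,e_{\omega_k})-\frac{\sin(\omega_k\pi)}{I_k}\,(\varphi_k,\chi_k),\qquad \psi_{2,j}=(0,e_j).
\end{equation}
We write $A\asymp B$ for $C^{-1}B\le A\le CB$.

\begin{lemma}\label{lem:norms}
Let $k,j\ge1$ and $I_k\neq0$. Then
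\begin{equation}\label{n1}
\frac{k\,|\sin(\omega_k\pi)|}{|I_k|}\le\|\psi_{1,k}\|_{H^1_0}\le\frac{Ck}{|I_k|},
\end{equation}
and
\begin{equation}\label{n2}
\frac{\|\psi_{1,k}-\psi_{2,j}\|_{H^1_0}}{|k^2-\nu j^2|}\asymp\frac1{|I_k|}\qquad\text{if }|\omega_k-j|\le\frac12 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\varphi_k'\|_{L^2}=k$, while $I_k$, $\chi_k'$ and $e_\omega'=\nu^{-1}\cos(\omega x)$ are uniformly bounded. So \eqref{n1} follows from \eqref{norml}, the lower bound coming from the first component.

Now let $\eta=|\omega_k-j|\le1/2$. Then
\[
|\sin(\omega_k\pi)|\asymp\eta,\qquad |k^2-\nu j^2|=\nu(\omega_k+j)\eta\asymp k\eta,\qquad |e_{\omega_k}'-e_j'|\le\pi\eta/\nu .
\]
By \eqref{norml} again,
\[
\frac{k\eta}{C|I_k|}\le\|\psi_{1,k}-\psi_{2,j}\|_{H^1_0}\le C\eta+\frac{Ck\eta}{|I_k|}.
\]
The term $C\eta$ is absorbed by the last one because $I_k$ is bounded. Dividing by $k\eta$ gives \eqref{n2}.
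\end{proof}

\subsection{Proof of Theorem~\ref{thm:irr}}

\subsubsection{Spectrum and approximate controllability}
For item (1) we argue as in \cite{Samb}. The operator $L^*$ is a bounded perturbation of a self-adjoint operator with compact resolvent, so its spectrum consists of eigenvalues. An eigenfunction $(\phi_1,\phi_2)$ has an eigenvalue of the form $k^2$ if $\phi_1\ne0$, and of the form $\nu k^2$ if $\phi_1=0$. These values are attained by $\Phi^*_{1,k}$ and $\Phi^*_{2,k}$. If $(f_1,f_2)$ is orthogonal to every $\Phi^*_{2,k}$, then $f_2=0$. If it is also orthogonal to every $\Phi^*_{1,k}$, then $f_1=0$.

Item (2) follows from Theorem~\ref{thm:all}(1), since $\psi_k'(0)=0$ if and only if $I_k=0$, by \eqref{psik}.

\subsubsection{Reformulation of the minimal time}
By Theorem~\ref{thm:all}(2), item (3) follows once we show that $\widehat T_0=T_0$ for $\nu<1$ and that $\widetilde T_0=T_0$ for $\nu>1$. In both cases $T_1\le T_0$, by \eqref{n1}.

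If $\nu<1$, estimate \eqref{n2} with $j=j_k$ gives $\widehat T_2=T_0$. Hence $\widehat T_0=T_0$.

If $\nu>1$, then $|\omega_{i_k}-k|\le1/(2\sqrt\nu)<1/2$, so \eqref{n2} applies to the pair $(i_k,k)$. Since $i_k^2/(\nu k^2)\to1$,
\begin{equation}\label{T2}
\widetilde T_2=\limsup_{k\to\infty}\frac{-\log|I_{i_k}|}{i_k^2}\le T_0 .
\end{equation}
Thus $\widetilde T_0\le T_0$. Now let $m\ge1$ be an integer that is not one of the $i_k$. Its distance to $\sqrt\nu\,\mathbb Z$ is at least $1/2$, so $|\sin(\omega_m\pi)|\ge1/\sqrt\nu$. By \eqref{n1},
\[
1/|I_m|\le\sqrt\nu\,\|\psi_{1,m}\|_{H^1_0}.
\]
In the upper limit defining $T_0$, these indices therefore contribute at most $T_1$. The indices $i_k$ contribute $\widetilde T_2$, by \eqref{T2}. Hence $T_0\le\widetilde T_0$, which completes the proof. \qed

\begin{remark}
One can now see why no condensation had to be estimated. By \eqref{transf}, the control of Proposition~\ref{prop:loop} satisfies
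\[
\int e^{\nu\omega^2t}u\,dt=\gamma(\omega)\,\sin(\omega\pi)\int e^{\nu\omega^2t}v\,dt\qquad(\omega>0).
\]
The factor $\sin(\omega\pi)$ vanishes at the integers, which takes care of all the eigenvalues $\nu j^2$. At $\omega=\omega_k$ it may be extremely small, but it cancels exactly against the denominator of $\nu\psi_k'(0)$ in \eqref{psik}. Only $I_k$ remains.
\end{remark}

\appendix
\section{The cut-off function}\label{app}

We recall the classical construction of the function $g$ used in Lemma~\ref{lem:K}. Let
\[
g_0(t)=\exp\big(-t^{-2}-(\delta-t)^{-2}\big)\quad\text{on }(0,\delta),\qquad g_0=0\quad\text{elsewhere}.
\]
Fix $t\in(0,\delta)$, and put $r=\min(t,\delta-t)$ and $X=1/(4r^2)$. On the complex disc $|\zeta-t|\le r/4$ we have $|\arg\zeta|\le\pi/6$ and $|\zeta|\le5t/4$, so $\operatorname{Re}\zeta^{-2}\ge1/(4t^2)$. In the same way, $\operatorname{Re}(\delta-\zeta)^{-2}\ge1/(4(\delta-t)^2)$. The holomorphic extension of $g_0$ is thus bounded by $e^{-X}$ on this disc. Cauchy's estimate and $X^n\le n!\,e^X$ give
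\[
|g_0^{(n)}(t)|\le n!\,(4/r)^ne^{-X}=8^n\,n!\,X^{n/2}e^{-X}\le8^n(n!)^{3/2}e^{-X/2}.
\]
All derivatives tend to $0$ at the endpoints, so $g_0\in C^\infty(\R)$. The function $g=g_0/\int g_0$ has the required properties.

\end{document}
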